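\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\GCH}{{\rm GCH}}
\newcommand{\ZFC}{{\rm ZFC}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\forces}{\Vdash}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\below}{{\downarrow}}
\newcommand{\concat}{{}^\smallfrown}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\newtheorem{definition}[theorem]{Definition}


\begin{document}

\title[The Cummings--Shelah theorem and Woodin cardinals]{The Cummings--Shelah theorem in the presence of Woodin cardinals}
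\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume $\GCH$, and let $(B,D,F)$ assign values to $(\fb(\lambda),\fd(\lambda),2^\lambda)$ at all regular $\lambda$, subject only to the constraints provable in $\ZFC$. I realize this assignment in a cofinality-preserving extension in which a Woodin cardinal $\delta$ closed under $F$ stays Woodin, provided that its Woodinness has witnesses $\kappa$ with $B(\kappa)=\kappa^+$. The proviso cannot be dropped. One can force, preserving $\GCH$ and Woodin cardinals, so that every further cofinality-preserving extension satisfies $\fb(\kappa)=\kappa^+$ at all its measurable cardinals. This strengthens a theorem of Cody and answers, for cofinality-preserving forcing, a question of his.
\end{abstract}

\maketitle

\section{Introduction}

By Easton's theorem \cite{Eas70}, any monotone function $F$ from regular cardinals to cardinals with $\cf(F(\lambda))>\lambda$ can be forced to be the continuum function over a model of $\GCH$. Cummings and Shelah \cite{CS95} refined this. For regular $\lambda$, let $\fb(\lambda)$ and $\fd(\lambda)$ be the least sizes of an unbounded and of a cofinal subset of ${}^\lambda\lambda$ under eventual domination $\leq^*$. Call a triple $(B,D,F)$ of class functions from regular cardinals to cardinals \emph{admissible} if $F$ is as above and
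$$\lambda<B(\lambda)=\cf(B(\lambda))\leq\cf(D(\lambda))\leq D(\lambda)\leq F(\lambda)$$
for all regular $\lambda$. A model \emph{realizes} the triple if it satisfies $\fb(\lambda)=B(\lambda)$, $\fd(\lambda)=D(\lambda)$ and $2^\lambda=F(\lambda)$ for all regular $\lambda$. Cummings and Shelah showed that only admissible triples can be realized, and that under $\GCH$ each of them is realized in a cofinality-preserving extension. Their theorem does not address large cardinals, and Cody \cite[Section 4]{Cod13} raised the following problem.

\begin{question}\label{q:main}
Which admissible triples can be realized by forcing while a given Woodin cardinal is preserved?
\end{question}

For the continuum function alone much is known. Menas \cite{Men76} treated supercompact cardinals, Friedman and Honzik \cite{FH08} measurable and strong cardinals, Cody and Gitman \cite{CG15} Ramsey cardinals, and Golshani \cite{Gol16} Shelah cardinals. The main theorem of \cite{Cod13} says that, under $\GCH$, any $F$ as above can be made the continuum function while preserving cofinalities and the Woodin cardinals closed under $F$. Less is known about $\fb$ and $\fd$. Friedman and Thompson \cite{FT09} obtained $\fd(\lambda)<2^\lambda$ for all regular $\lambda$ in an inner model, assuming $0^\#$. Friedman and Zdomskyy \cite{FZ10} used Miller forcing to add $\kappa^{++}$ unbounded functions at a single measurable $\kappa$. For recent work on invariants at one measurable cardinal see \cite{BG25,BS25}. I know of no earlier answer to Question \ref{q:main}.

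The relevant condition on a Woodin cardinal $\delta$ is the following (the terminology is recalled in Section \ref{s:woodin}).
\begin{itemize}
\item[$(*)_\delta$] For every $A\subseteq V_\delta$, some $\kappa<\delta$ with $B(\kappa)=\kappa^+$ is ${<}\delta$-strong for $A$.
\end{itemize}
It holds, for example, whenever $B(\kappa)=\kappa^+$ for all measurable $\kappa<\delta$.

\begin{theorem}\label{t:main}
Assume $\GCH$ and let $(B,D,F)$ be admissible. There is a cofinality-preserving class forcing extension that realizes $(B,D,F)$ and preserves every Woodin cardinal $\delta$ that is closed under $F$ and satisfies $(*)_\delta$.
\end{theorem}

Cody's theorem is the case $B(\lambda)=\lambda^+$, $D=F$. In Theorem \ref{t:main} the function $D$ is arbitrary, even at the cardinals that witness Woodinness, and no local definability is assumed. The only new restriction is $(*)_\delta$, and the second theorem shows that it reflects a real obstruction.

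\begin{theorem}\label{t:sharp}
Assume $\GCH$. There is a cofinality-preserving class forcing extension $V^*$ that satisfies $\GCH$, preserves all Woodin cardinals, and has the following property. If $W\supseteq V^*$ is a model of $\ZFC$ with the same ordinals and cofinalities, and $\kappa$ is measurable in $W$, then ${}^\kappa\kappa\cap V^*$ is unbounded in $W$. In particular $W\models\fb(\kappa)=\kappa^+$.
\end{theorem}

A cardinal that is ${<}\delta$-strong for some set is measurable, so we obtain at once:

\begin{corollary}
If a cofinality-preserving extension $W$ of $V^*$ realizes $(B,D,F)$ and $\delta$ is Woodin in $W$, then $\delta$ is closed under $F$ and $(*)_\delta$ holds in $W$. In particular, no such extension has a Woodin cardinal and realizes $B(\lambda)=D(\lambda)=F(\lambda)=\lambda^{++}$.
\end{corollary}

The Sacks products of \cite{FT08,FH08,Cod13} add no unbounded functions at an inaccessible $\kappa$, so they cannot raise $\fd(\kappa)$. I replace them by a product of Silver-type forcings in which some factors take values in $\kappa$ and only ordinals of cofinality $\omega$ carry values. Its lifting argument is a variant of the tuning fork method of \cite{FT08}; for related uses of Silver forcing and of nonstationary domains see \cite{HV16,FM09}. At the other regular cardinals I use the nonlinear Hechler iterations of \cite{CS95}, together with the idea, taken from there, that a side condition should depend only on a tail of the earlier forcing. That construction has to be redone so that it can sit on top of the Silver product. Theorem \ref{t:sharp} rests on a square-like principle which keeps the club filter on cofinality $\omega$ from extending to a countably complete ultrafilter. It is related in spirit to the restrictions on ultrafilters in canonical inner models found by Benhamou and Goldberg \cite{BG23,BG25}, but uses no inner model theory.

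\section{Preliminaries for the Proof of Theorem \ref{t:main}}

I assume a global well-order, which can be forced without adding sets. Lemma numbers for \cite{Cod13} are those of the arXiv version of July 2012.

\subsection{Lifting embeddings}

Let $j:W\to N$ be elementary with critical point $\kappa$, and let $\theta\leq j(\kappa)$. Say that $j$ is \emph{generated by $\theta$} if every element of $N$ has the form $j(h)(a)$, where $h\in W$ has domain $[\kappa]^{<\omega}$ and $a\in[\theta]^{<\omega}$. Let $K$ be $W$-generic for $\Q$. I use three standard facts (see \cite{Cum10} or \cite[Lemmas 5--7]{Cod13}). The map $j$ lifts to $W[K]\to N[K^*]$ whenever $K^*$ is an $N$-generic filter on $j(\Q)$ containing $j"K$. If $j$ is generated by $\theta$, so is the lift. If $j$ is generated by $\theta$ and $\Q$ is ${\leq}\kappa$-distributive, then $j"K$ generates an $N$-generic filter.

\begin{definition}\label{d:lift}
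Let $\kappa$ be inaccessible in $W$. A poset $\Q\in W$ has the \emph{lifting property at $\kappa$} if the following holds. Suppose $K$ is $W$-generic for $\Q$, and $j:W\to N$ is an elementary embedding with critical point $\kappa$, definable in a generic extension of $W[K]$, such that
\begin{enumerate}
\item $j$ is generated by $j(\ell)(\kappa)$ for some $\ell:\kappa\to\kappa$ in $W$, and
\item $(V_{\kappa+1})^{W[K]}\subseteq N$ and $\cf^N(\kappa)>\omega$.
\end{enumerate}
Then some $N$-generic filter on $j(\Q)$ containing $j"K$ is definable from $j$ and $K$.
\end{definition}

\subsection{Easton support iterations}

A poset is \emph{$\sigma$-strategically closed} if Even, who moves at even and limit rounds, has a strategy for keeping a descending sequence going through all rounds below $\sigma$. Strategies are always taken to answer trivial plays with the trivial condition. A poset has \emph{$\gamma$-covering} if each set of at most $\gamma$ ordinals in its extensions is contained in a ground model set of size at most $\gamma$.

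Fix $F$ as in the introduction. A \emph{closure point} is a limit cardinal $\eta\geq\omega$ such that $F(\gamma)<\eta$ for all regular $\gamma<\eta$. For such $\eta$, let $\sigma_\eta$ be the least regular cardinal $\geq\eta$, and let $\tau_\eta$ be the next closure point. Then $\cf(\tau_\eta)=\omega$, and the intervals $[\sigma_\eta,\tau_\eta)$ partition the regular cardinals. Let $(A_\sigma)$ be the statement that $\sigma^{<\sigma}=\sigma$ and $2^\mu=\mu^+$ for all $\mu\geq\sigma$.

\begin{definition}\label{d:iteration}
An \emph{$F$-iteration} is an Easton support iteration $\langle\P_\eta,\dot\Q_\eta\rangle$ that is trivial except at closure points and satisfies the following for each closure point $\eta$, where $\sigma=\sigma_\eta$ and $\tau=\tau_\eta$. If $\P_\eta$ preserves cofinalities and forces $(A_\sigma)$, then it forces that $\dot\Q_\eta$
\begin{enumerate}
\item[(i)] is $\sigma$-strategically closed,
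\item[(ii)] belongs to $H(\tau^{++})$,
\item[(iii)] has $\gamma$-covering for all regular $\gamma\in[\sigma,\tau)$, and
\item[(iv)] forces $2^\gamma=F(\gamma)$ for all such $\gamma$.
\end{enumerate}
\end{definition}

As usual, one name of least rank is kept from each class of names forced to be equal. Write $q\leq_{\rm t}p$ if $\forces_{\P_\eta}q(\eta)\leq p(\eta)$ for every $\eta$. A condition $q$ \emph{reduces} a dense open set $O$ \emph{to $\gamma$} if the set of $r\in\P_\gamma$ with $r\concat q\res[\gamma,\infty)\in O$ is dense below $q\res\gamma$.

\begin{lemma}\label{l:iteration}
Assume $\GCH$ and let $\P$ be an $F$-iteration.
\begin{enumerate}
\item For each closure point $\eta$, the poset $\P_\eta$ has size at most $\sigma_\eta$, preserves cofinalities, and forces $(A_{\sigma_\eta})$. If $\eta$ is singular, it forces $2^\eta=\eta^+$.
\item Let $\gamma$ be a singular closure point. Given a condition $p$ in $\P$, or in an initial segment of $\P$, and $\gamma$ many dense open sets, there is $q\leq_{\rm t}p$ with $q\res\gamma=p\res\gamma$ that reduces all of them to $\gamma$. Hence the stages from $\gamma$ on add no $\gamma$-sequences of ordinals.
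\item $\P$ preserves $\ZFC$ and cofinalities and forces $2^\gamma=F(\gamma)$ for all regular $\gamma$. Every infinite set of ordinals in the extension is contained in a ground model set of the same size.
\end{enumerate}
\end{lemma}

\begin{proof}
Prove (1), and (2) for $\P_\eta$, by induction on $\eta$. The size bound follows from (ii) and $\GCH$.

For (2) and a single dense open set $O$, choose a maximal antichain below $p\res\gamma$ consisting of restrictions of members of $O$ below $p$, and mix the corresponding tails (compare \cite[Sublemma 15.1]{Cod13}). The support is Easton, being a union of at most $\gamma^+$ Easton supports above $\gamma$. The iterands from stage $\gamma$ on are $\gamma^+$-strategically closed. So this step can be repeated $\gamma$ times, following Even's strategies coordinatewise.

Next let $\gamma\in[\sigma_\alpha,\tau_\alpha)$ be regular. If $\alpha\geq\eta$, then $|\P_\eta|\leq\gamma$. If $\alpha<\eta$, then $|\P_\alpha|\leq\gamma$, the stage $\alpha$ forcing has $\gamma$-covering, and the later stages add no $\gamma$-sequences. So $\P_\eta$ has $\gamma$-covering for every regular $\gamma$ and therefore preserves cofinalities. By (iv), $\eta$ remains a strong limit. Thus $\eta^{<\eta}=\eta$ if $\eta$ is regular. If $\eta$ is singular, covering gives $2^\eta=\eta^{\cf(\eta)}\leq\eta^+\cdot2^{\cf(\eta)}=\eta^+$. Counting names gives the rest of $(A_{\sigma_\eta})$.

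The preservation of $\ZFC$ follows from (2) in the usual way, and the arguments just given apply to $\P$. Finally, a set of singular size $\mu$ is contained in a ground model set of size $\mu^+$. It is bounded in any ground model enumeration of that set of length $\mu^+$, so it is contained in a ground model set of size $\mu$.
\end{proof}

\subsection{Some facts concerning Woodin cardinals}\label{s:woodin}

A cardinal $\delta$ is \emph{Woodin} if each $f:\delta\to\delta$ has a \emph{witness}: a $\kappa<\delta$ closed under $f$, together with $j:V\to M$ having critical point $\kappa$ and $V_{j(f)(\kappa)}\subseteq M$. A witness for $f$ is also one for any function pointwise below $f$. The cardinal $\kappa$ is \emph{$\theta$-strong for $A$} if some $j:V\to M$ has critical point $\kappa$, $j(\kappa)>\theta$, $V_\theta\subseteq M$ and $j(A)\cap V_\theta=A\cap V_\theta$. It is \emph{${<}\delta$-strong for $A$} if this holds for all $\theta<\delta$. By \cite[Theorem 26.14]{Kan03}, $\delta$ is Woodin exactly when every $A\subseteq V_\delta$ has a $\kappa<\delta$ that is ${<}\delta$-strong for $A$, and witnesses can then be given by extenders in $V_\delta$.

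\begin{lemma}\label{l:menas}
Let $\delta$ be Woodin and let $\kappa$ be ${<}\delta$-strong for $A\subseteq V_\delta$. Suppose $\theta<\delta$, $|V_\theta|=\theta$ and $\cf(\theta)>\kappa$. Then the $\theta$-strongness of $\kappa$ for $A$ is witnessed by some $j:V\to M$ generated by $\theta$, such that $M^\kappa\subseteq M$ and $j(\ell)(\kappa)=\theta$ for some $\ell:\kappa\to\kappa$.
\end{lemma}

\begin{proof}
By \cite[Lemma 11]{Cod13} there are a witnessing $j$ and $\ell:\kappa\to\kappa$ with $j(\ell)(\kappa)=\theta$. Pass to the ultrapower by the derived $(\kappa,\theta)$-extender. The factor map fixes $\theta$ and every element of $V_\theta$, so these properties persist. The new target is closed under $\kappa$-sequences because it contains $V_\theta$ and $\cf(\theta)>\kappa$.
\end{proof}

The next lemma is \cite[Lemma 12]{Cod13}, with strategic closure in place of closure.

\begin{lemma}\label{l:closed}
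A $\delta$-strategically closed forcing preserves the Woodinness of $\delta$.
\end{lemma}

\begin{proof}
Suppose $p\forces\dot f:\delta\to\delta$. Build a descending sequence $\langle p_\alpha\mid\alpha<\delta\rangle$ below $p$ and a function $f$ such that $p_\alpha\forces\dot f\res\alpha=f\res\alpha$. Take a witness $(\kappa,j)$ for $f$ given by an extender in $V_\delta$. The forcing does not change $V_\delta$, the embedding lifts by distributivity, and $j(f)(\kappa)$ depends only on $f\res\kappa$. So $p_\kappa$ forces that $\dot f$ has a witness.
\end{proof}

\subsection{The forcing on one interval}\label{s:block}

For the rest of Section 2, work in a model $W$ in which $\sigma$ is regular, $(A_\sigma)$ holds, $(B,D,F)$ is admissible, and $\tau>\sigma$ is a closure point of cofinality $\omega$. Call the interval $[\sigma,\tau)$ \emph{special} if $\sigma$ is inaccessible and $B(\sigma)=\sigma^+$, and in that case write $\kappa$ for $\sigma$. The \emph{levels} are the regular cardinals in $[\sigma,\tau)$, except that in the special case $\kappa$ is not a level.

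In the special case let $E=\{\xi<\kappa\mid\cf(\xi)=\omega\}$. A \emph{base} is a partial function $s:F(\kappa)\times E\to\kappa$ of size at most $\kappa$ such that
\begin{itemize}
\item for each $i$, the \emph{column} $\{\xi\mid(i,\xi)\in\dom s\}$ is nonstationary in $\kappa$, and
\item $s(i,\xi)<2$ whenever $i\geq D(\kappa)$.
\end{itemize}
A \emph{small set} is a subset of $F(\kappa)\times E$ of size less than $\kappa$. If the interval is not special, then $\emptyset$ is the only base and the only small set.

For each level $\lambda$, take a well-founded cofinal subset of $([D(\lambda)]^{<B(\lambda)},\subseteq)$ and put $F(\lambda)$ pairwise incomparable new points below all of it. Call the result $I_\lambda$. Since $D(\lambda)^{<B(\lambda)}=D(\lambda)$, this poset has size $F(\lambda)$ and cofinality $D(\lambda)$. Each subset of size less than $B(\lambda)$ has a strict upper bound, and some subset of size $B(\lambda)$ is unbounded (compare \cite[Sections 2 and 4]{CS95}).

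A \emph{coordinate of level $\lambda$} is a pair $(\lambda,a)$ with $a\in I_\lambda$. The set $X$ of coordinates is ordered lexicographically, and this partial order is well-founded. Put $\below x=\{y\mid y<x\}$. I define a poset $\Q[Y]$ for each downward closed $Y\subseteq X$, by recursion on $x$ for the sets $Y=\below x$. The forcing on the interval is $\Q=\Q[X]$.

A condition $p\in\Q[Y]$ consists of a base $s^p$ and pairs $(t^p_x,\cF^p_x)$ for $x$ in a set $\dom p\subseteq Y$, subject to the following.
\begin{enumerate}
\item For each level $\lambda$, fewer than $\lambda$ members of $\dom p$ have level $\lambda$. The levels used by $p$ are bounded below each inaccessible cardinal.
\item If $x$ has level $\lambda$, the \emph{stem} $t^p_x$ belongs to ${}^{<\lambda}\lambda$. If $\lambda=\rho^+$, its length is at least $\rho$.
\item If $x$ has level $\lambda$, then $\cF^p_x$ is a set of fewer than $\lambda$ nice $\Q[\below x]$-names for functions from $\lambda$ to $\lambda$.
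\end{enumerate}
The restriction $p\res Y$ keeps the base and the coordinates in $Y$.

A \emph{cut} is a small set or a level. For a small set $z$, obtain $p^z$ by deleting $z$ from the domain of the base, and let $\Q^z=\{p\mid p^z=p\}$. For a level $\gamma$, obtain $p^\gamma$ by deleting the whole base and all coordinates of level at most $\gamma$. Let $\Q^\gamma$ be the set of $p$ with $p^\gamma=p$ all of whose stems have length at least $\gamma$. Write $\Q^c[Y]=\Q^c\cap\Q[Y]$. A cut $c$ \emph{applies to} an ordinal $\xi$ if $c$ is a small set or a level $\leq\xi$. If $c$ and $c'$ apply to $\xi$, then so does some $c''$ with $\Q^{c''}\subseteq\Q^c\cap\Q^{c'}$.

Let $q\leq p$ if $s^q\supseteq s^p$, $\dom q\supseteq\dom p$, and for each $x\in\dom p$ we have $t^q_x\supseteq t^p_x$, $\cF^q_x\supseteq\cF^p_x$, and
\begin{itemize}
\item[$(\dagger)$] whenever $\xi\in\dom t^q_x\setminus\dom t^p_x$, $\dot f\in\cF^p_x$, and $c$ applies to $\xi$, there is $r\in\Q^c[\below x]$ with $q\res\below x\leq r$ and $r\forces_{\Q[\below x]}\dot f(\xi)\leq t^q_x(\xi)$.
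\end{itemize}
Thus new values of a stem must dominate the side conditions for reasons that survive the deletion of a lower part of $q$. Note that $q\leq p$ is checked separately for the base and for each coordinate of $p$. Note also that a condition extends anything obtained from it by deleting coordinates or parts of the base.

\begin{lemma}\label{l:basic}
Let $Y\subseteq X$ be downward closed.
\begin{enumerate}
\item The order is transitive, and $\Q[Y]$ is a complete suborder of $\Q$.
\item The union of a descending sequence is a lower bound, provided it is a condition. Hence $\Q[Y]$ is ${<}\sigma$-closed, and $\Q^\gamma[Y]$ is ${\leq}\gamma$-closed for each level $\gamma$.
\item If $c$ is a cut, $r\in\Q^c$ and $q\leq r$, then $q^c\leq r$.
\item If $\lambda$ is a level and $Y$ has no levels above $\lambda$, then $\Q[Y]$ is $\lambda^+$-c.c.\ and has size at most $F(\lambda)$.
\end{enumerate}
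\end{lemma}

\begin{proof}
Transitivity and (2) follow by induction on $x$, because a witness $r$ in $(\dagger)$ remains a witness when $q\res\below x$ is strengthened. If $q\in\Q[Y]$ extends $p\res Y$, then adding to $q$ the coordinates of $p$ outside $Y$ gives a common extension of $p$ and $q$. This proves (1).

For (3), assume inductively that it holds in $\Q[\below x]$ for each $x\in\dom r$. Only $(\dagger)$ needs checking. Let $\xi\in\dom t^q_x\setminus\dom t^r_x$, let $\dot f\in\cF^r_x$, and let $c'$ apply to $\xi$. Since $r\in\Q^c$, the cut $c$ also applies to $\xi$. So $q\leq r$ provides a witness $r'\in\Q^c\cap\Q^{c'}$. By induction $(q\res\below x)^c\leq r'$, as required.

For (4), two conditions are compatible if their bases agree on their common domain and they have equal stems at common coordinates. Bases and domains have size less than $\lambda=\lambda^{<\lambda}$, so the $\Delta$-system lemma gives the chain condition. The size bound follows by induction on $x$, counting nice names and using $F(\lambda)^\lambda=F(\lambda)$.
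\end{proof}

\subsection{Factoring and fusion}

For a level $\gamma$, call $p$ \emph{$\gamma$-good} if its stems at levels above $\gamma$ have length at least $\gamma$. Let $Y_{\leq\gamma}$ be the set of members of $Y$ of level at most $\gamma$.

\begin{lemma}\label{l:factor}
Let $Y$ be downward closed and let $\gamma$ be a level.
\begin{enumerate}
\item The $\gamma$-good conditions are dense in $\Q[Y]$, and they form a copy of $\Q[Y_{\leq\gamma}]\times\Q^\gamma[Y]$.
\item Given $v\in\Q^\gamma[Y]$ and $\gamma$ many $\Q[Y]$-names for ordinals, some $r\leq v$ in $\Q^\gamma[Y]$ forces them all into a set of size at most $\gamma$ in $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\gamma$-good conditions are the unions $u\cup v$ with $u\in\Q[Y_{\leq\gamma}]$ and $v\in\Q^\gamma[Y]$. By Lemma \ref{l:basic}(3) they carry the product order. The first factor is $\gamma^+$-c.c.\ and the second is ${\leq}\gamma$-closed, so once density is known, (2) follows as in the proof of Easton's lemma. To prove density, assume inductively that the lemma holds for $\below x$ and all levels, for each $x\in Y$. Only stems at inaccessible levels can be too short.

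First suppose that $p$ has empty base and that all its coordinates have the same inaccessible level $\lambda$. Let $\nu<\lambda$ be a level at least as large as the number of coordinates and names in $p$. I claim that $p$ has an extension in $\Q^\nu[Y]$ with no levels above $\lambda$. List $\dom p$ as $\langle x_i\mid i<\zeta\rangle$, where $\zeta<\nu^+$ and $x_i<x_k$ implies $i<k$. Starting from $q_0=p$, build a descending sequence $\langle q_i\mid i\leq\zeta\rangle$ of conditions with empty base and levels in $(\nu,\lambda]$, taking unions at limits. Maintain that $q_i$ agrees with $p$ at $x_k$ for $k\geq i$, and that all its other stems have length at least $\nu$. Then $q_i\res\below x_i\in\Q^\nu$. By (2) for $\below x_i$, it has an extension $r\in\Q^\nu[\below x_i]$ forcing $\dot f(\xi)\leq\beta$ for all $\dot f\in\cF^p_{x_i}$ and $\xi<\nu$, for some fixed $\beta<\lambda$. Obtain $q_{i+1}$ by replacing $q_i\res\below x_i$ with $r$ and, if the stem at $x_i$ is shorter than $\nu$, padding it to length $\nu$ with the value $\beta$. The condition $r$ witnesses every required instance of $(\dagger)$. So $q_\zeta$ is as claimed.

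Now let $p$ be arbitrary. For each inaccessible level $\lambda>\gamma$ used by $p$, choose $\nu_\lambda\in[\gamma,\lambda)$ as above and larger than all smaller levels used by $p$. Replace the level $\lambda$ part of $p$ by an extension $v_\lambda$ given by the claim. The intervals $(\nu_\lambda,\lambda]$ are pairwise disjoint and contain no other levels of $p$. The resulting set of levels is bounded below each inaccessible $\mu$: if $\mu\in(\nu_\lambda,\lambda]$ this holds because $v_\lambda$ is a condition, and otherwise because $p$ is. So the result is a $\gamma$-good extension of $p$.
\end{proof}

Suppose now that the interval is special. Let $\vec y=\langle y_\alpha\mid\alpha<\kappa\rangle$ be a continuous $\subseteq$-increasing sequence of subsets of $F(\kappa)$, each of size less than $\kappa$. Put $z_\alpha=y_\alpha\times(E\cap(\alpha+1))$. An \emph{$\alpha$-pattern} is a function $e:z_\alpha\to\alpha$ with $e(i,\xi)<2$ for $i\geq D(\kappa)$. There are fewer than $\kappa$ of these. Let $q[e]$ be the result of adding $e$ to the base of $q^{z_\alpha}$. By Lemma \ref{l:basic}(3), $q'\leq q$ implies $q'[e]\leq q[e]$.

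\begin{lemma}\label{l:fusion}
Suppose the interval is special. Let $p\in\Q[Y]$, and let $O_\alpha\subseteq\Q[Y]$ be dense open for $\alpha<\kappa$. There are $q\leq p$ in $\Q[Y]$ and $\vec y$ as above such that $\dom s^q\subseteq\bigcup_\alpha y_\alpha\times E$ and $q[e]\in O_\alpha$ for every $\alpha$ and every $\alpha$-pattern $e$.
\end{lemma}

\begin{proof}
Build a descending sequence $\langle q_\alpha\mid\alpha<\kappa\rangle$ from $q_0=p$, taking unions at limits. Choose the $y_\alpha$ along the way so that every column used by some $q_\alpha$ is eventually included.

To pass from $q_\alpha$ to $q_{\alpha+1}$, run through the $\alpha$-patterns, again taking unions at limits. Given the current condition $u$ and a pattern $e$, choose $r\leq u[e]$ in $O_\alpha$, and let $u'$ be $r^{z_\alpha}$ with $s^u\res z_\alpha$ added to its base. Since $r\leq u^{z_\alpha}$, Lemma \ref{l:basic}(3) gives $r^{z_\alpha}\leq u^{z_\alpha}$. Hence $u'\leq u$. Moreover $u'[e]=r$, and the base has not changed on $z_\alpha$.

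Let $q$ be the union of the $q_\alpha$. If $i\in y_\beta$, then a point added to column $i$ at a step $\alpha\geq\beta$ lies above $\alpha$. So column $i$ of $q$ is contained in the union of column $i$ of $q_\beta$ and a diagonal union of nonstationary sets. All levels exceed $\kappa$, so $q$ is a condition. Finally $q[e]\leq q_{\alpha+1}[e]\in O_\alpha$ for each $\alpha$-pattern $e$.
\end{proof}

Let $K$ be generic for $\Q[Y]$, and let $g:F(\kappa)\times E\to\kappa$ be the union of its bases. Call a limit ordinal $\alpha\in\kappa\setminus E$ \emph{closed} (for $\vec y$) if $g"z_\alpha\subseteq\alpha$. Closed ordinals are unbounded in $\kappa$, and for each of them $g\res z_\alpha$ is an $\alpha$-pattern in $W$. For $q$ and $\vec y$ as in the lemma,
\begin{equation}\label{e:closed}
q^z\in K,\quad \alpha\text{ closed},\quad z\cap\dom s^q\subseteq z_\alpha\quad\Longrightarrow\quad q[g\res z_\alpha]\in K\cap O_\alpha.
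\end{equation}
Indeed, some member of $K$ extends $q^z$ and has a base containing $g\res z_\alpha$, and any such condition extends $q[g\res z_\alpha]$. Taking $z=\emptyset$, and letting $O_\alpha$ decide the first $\alpha$ values of a given $\kappa$-sequence, one sees that $\Q[Y]$ has $\kappa$-covering.

\begin{lemma}\label{l:stem}
Let $x\in\dom p$ have level $\lambda$, and let $\dom t^p_x<\alpha<\lambda$. There is $q\leq p\res\below x$ in $\Q[\below x]$ such that, for every sufficiently large $\beta<\lambda$, replacing $p\res\below x$ by $q$ and padding $t^p_x$ to length $\alpha$ with the value $\beta$ gives an extension of $p$.
\end{lemma}

\begin{proof}
Work with $\Q[\below x]$. By closure, Lemma \ref{l:factor} and Lemma \ref{l:fusion}, it has $\gamma$-covering for all regular $\gamma<\lambda$. So $\lambda$ remains regular, and there is a name $\dot\beta$ for an ordinal below $\lambda$ that bounds $\dot f(\xi)$ for all $\dot f\in\cF^p_x$ and $\xi<\alpha$. It suffices to find $q\leq p\res\below x$ and $\beta<\lambda$ such that, for each cut $c$ applying to an ordinal below $\alpha$, the condition $q$ extends a member of $\Q^c[\below x]$ that forces $\dot\beta\leq\beta$.

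If $\lambda=\sigma$, the only such cut is $\emptyset$. Let $q$ decide $\dot\beta$.

If the interval is special and $\lambda=\kappa^+$, the cuts in question are the small sets. Apply Lemma \ref{l:fusion} with each $O_\alpha$ the set of conditions deciding $\dot\beta$. Let $\beta$ bound the $\kappa$ many values decided by the conditions $q[e]$. By \eqref{e:closed}, $q^z\forces\dot\beta\leq\beta$ for every small $z$.

If $\lambda>\sigma$ is inaccessible or the successor of a level, there is a level $\nu<\lambda$ at least as large as every level below $\alpha$. Extend $p\res\below x$ to a $\nu$-good condition $u\cup v$. By Lemma \ref{l:factor}(2), extend $v$ to $r\in\Q^\nu[\below x]$ forcing a bound on $\dot\beta$. Let $q=u\cup r$.

Finally suppose $\lambda=\rho^+$, where $\rho>\sigma$ is singular. Fix a level $\mu$ with $\cf(\rho)\leq\mu<\rho$, and levels $\gamma_i\geq\mu$, for $i<\cf(\rho)$, cofinal in $\rho$. Extend $p\res\below x$ to a $\mu$-good condition $u\cup v_0$. Build a descending sequence $\langle v_i\mid i\leq\cf(\rho)\rangle$ in $\Q^\mu[\below x]$, taking unions at limits. By Lemma \ref{l:factor} for $\gamma_i$, the condition $v_i$ is compatible with some $r_i\in\Q^{\gamma_i}[\below x]$ forcing $\dot\beta\leq\beta_i$, where $\beta_i<\lambda$. Take a $\mu$-good common extension $w$, and put $v_{i+1}=w^\mu$. Then $v_{i+1}\leq v_i,r_i$ by Lemma \ref{l:basic}(3). Let $q=u\cup v_{\cf(\rho)}$ and $\beta=\sup_i\beta_i$.
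\end{proof}

\subsection{Computing the invariants}

\begin{lemma}\label{l:values}
The poset $\Q$ satisfies {\rm(i)--(iv)} of Definition \ref{d:iteration}. Let $K$ be $W$-generic for $\Q$. Suppose $W'\supseteq W[K]$ is a model of $\ZFC$ with the same ordinals and cardinals as $W$ and the same $\tau$-sequences of ordinals as $W[K]$, in which every infinite set of ordinals is contained in a set from $W$ of the same size. Then $W'$ satisfies $\fb(\lambda)=B(\lambda)$ and $\fd(\lambda)=D(\lambda)$ for all regular $\lambda\in[\sigma,\tau)$.
\end{lemma}

\begin{proof}
Clauses (i) and (iii) have been proved. Clause (ii) follows from Lemma \ref{l:basic}(4) and $\tau^\omega=\tau^+$.

Let $\lambda$ be a level. For $a\in I_\lambda$, let $h_a$ be the union of the stems at $(\lambda,a)$ in $K$. It is total by Lemma \ref{l:stem}. By Lemma \ref{l:factor} and Easton's lemma, each $f:\lambda\to\lambda$ in $W[K]$ has a nice $\Q[X_{\leq\lambda}]$-name $\dot f$. So $2^\lambda\leq F(\lambda)$. The conditions in the antichains of $\dot f$ use at most $\lambda<B(\lambda)$ coordinates in all. Hence $\dot f$ is a $\Q[\below x]$-name for some $x=(\lambda,a)$. Densely many conditions have $\dot f$ in $\cF_x$, so $f\leq^*h_a$ by $(\dagger)$. For the same reason $b\leq a$ implies $h_b\leq^*h_a$.

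Conversely, suppose $b\not\leq a$. Let $p$ use both coordinates, and let $\xi$ lie beyond the stem of $p$ at $(\lambda,b)$. By Lemma \ref{l:stem}, extend $p$ so that the stem at $(\lambda,a)$ is defined at $\xi$. This does not touch $(\lambda,b)$. By the same lemma, give the stem at $(\lambda,b)$ a larger value at $\xi$. Hence $h_b\not\leq^*h_a$.

So $a\mapsto h_a$ embeds $I_\lambda$ cofinally into $({}^\lambda\lambda,\leq^*)$, and $2^\lambda=F(\lambda)$. By the covering hypothesis, the least sizes of unbounded and of cofinal subsets of $I_\lambda$ are still $B(\lambda)$ and $D(\lambda)$ in $W'$. This settles the levels.

It remains to treat $\kappa$ in the special case. Given $f:\kappa\to\kappa$ in $W[K]$, find $q\in K$ and $\vec y$ as in Lemma \ref{l:fusion}, where $O_\alpha$ decides $f\res\alpha$. By \eqref{e:closed}, $f$ is computed from $g$, $\vec y$, and the map sending an $\alpha$-pattern $e$ to the value of $f\res\alpha$ decided by $q[e]$. There are only $F(\kappa)$ possibilities in $W$ for the last two objects. The functions $g(i,\cdot)$ are pairwise distinct, so $2^\kappa=F(\kappa)$.

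Let $k(\alpha)<\kappa$ bound all values decided in this way by $\alpha$-patterns. Let $\alpha_\xi$ be the least closed ordinal above $\xi$, and put $f_{k,\vec y}(\xi)=k(\alpha_\xi)$. Then $f\leq f_{k,\vec y}$ pointwise. Columns $i\geq D(\kappa)$ have no effect on which ordinals are closed, so we may replace each $y_\alpha$ by $y_\alpha\cap D(\kappa)$. The functions $f_{k,\vec y}$ with $k,\vec y\in W$ and $\bigcup_\alpha y_\alpha\subseteq D(\kappa)$ therefore form a dominating family of size at most $D(\kappa)^\kappa=D(\kappa)$.

For $i<D(\kappa)$, let $g_i$ be $g(i,\cdot)$ on $E$ and $0$ elsewhere. I claim that $g_i\not\leq^*f_{k,\vec y}$ if $i\notin\bigcup_\alpha y_\alpha$. Given $p$, choose an arbitrarily large $\xi\in E$ with $(i,\xi)\notin\dom s^p$. Take $r\leq p$ forcing $\alpha_\xi=\alpha$ for some $\alpha$, with $z_\alpha\subseteq\dom s^r$. Adding only $s^r\res z_\alpha$ to the base of $p$ already forces $\alpha_\xi=\alpha$. We may then give $(i,\xi)$ the value $k(\alpha)+1$, which proves the claim.

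It follows that $\{g_i\mid i<\kappa^+\}$ is unbounded. It also follows that fewer than $D(\kappa)$ functions cannot dominate, since the associated sequences $\vec y$ together omit some $i<D(\kappa)$. Thus $\fb(\kappa)=\kappa^+$ and $\fd(\kappa)=D(\kappa)$ in $W'$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}

Assume $\GCH$ and fix an admissible triple $(B,D,F)$. Let $\P$ be the Easton support iteration that forces at each closure point $\eta$ with the poset of Section \ref{s:block} for $[\sigma_\eta,\tau_\eta)$, as defined in $V^{\P_\eta}$. By Lemma \ref{l:values} this is an $F$-iteration. By Lemmas \ref{l:iteration} and \ref{l:values} it preserves cofinalities and realizes $(B,D,F)$.

Lemma \ref{l:blocklift} below shows that the forcing on a special interval has the lifting property. So Theorem \ref{t:main} follows by applying the next proposition to the set $S$ of regular $\kappa<\delta$ with $B(\kappa)=\kappa^+$. The proposition is stated for general $F$-iterations because it is needed again in Section \ref{s:sharp}.

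\begin{proposition}\label{p:woodin}
Assume $\GCH$. Let $\P$ be an $F$-iteration, let $\delta$ be a Woodin cardinal closed under $F$, and let $S\subseteq\delta$. Suppose that for each $A\subseteq V_\delta$ some member of $S$ is ${<}\delta$-strong for $A$. Suppose also that $\dot\Q_\kappa$ is forced to have the lifting property at $\kappa$ whenever $\kappa\in S$ is an inaccessible closure point. Then $\delta$ remains Woodin after forcing with $\P$.
\end{proposition}

The stage $\delta$ forcing is $\delta$-strategically closed, and later stages do not change $V_{\delta+1}$. By Lemma \ref{l:closed}, it is enough to show that $\delta$ is Woodin after forcing with $\P_\delta$. Since $\delta$ is Mahlo, $\P_\delta$ is $\delta$-c.c. Every new function from $\delta$ to $\delta$ is therefore pointwise below an old one. So fix $f:\delta\to\delta$ in $V$ with $f(\alpha)>\alpha$ for all $\alpha$, and fix $p\in\P_\delta$. I will find $q\leq p$ forcing that $f$ has a witness.

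Let $A\subseteq V_\delta$ code the graphs of $f$, $F\res\delta$ and $\langle\P_\eta,\dot\Q_\eta\mid\eta<\delta\rangle$. Let $\kappa\in S$ be ${<}\delta$-strong for $A$. If $u$ is the value of one of these functions at some $\alpha<\kappa$, then a sufficiently strong embedding $j$ for $A$ has $j(u)=u\in V_{j(\kappa)}$, and so $u\in V_\kappa$. Hence $\kappa$ is a closure point of $F$, it is closed under $f$, and $\P_\kappa\subseteq V_\kappa$.

By the $\delta$-c.c., there are $\gamma<\delta$ and a $\P_\gamma$-name $\dot v\in V_\delta$ such that $\P_\delta$ forces $\dot v$ to be the $V_{f(\kappa)}$ of the extension. Choose a continuous increasing sequence $\langle\gamma_\xi\mid\xi\leq\kappa^+\rangle$ of singular closure points below $\delta$ such that
\begin{itemize}
\item $\gamma_0>\gamma,\kappa^+,f(\kappa)$, with $p\in\P_{\gamma_0}$ and $\dot v\in V_{\gamma_0}$;
\item $|V_{\gamma_\xi}|=\gamma_\xi$, and $\P_\eta,\dot\Q_\eta\in V_{\gamma_\xi}$ for all $\eta<\gamma_\xi$.
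\end{itemize}
Put $\theta=\gamma_{\kappa^+}$, and let $j:V\to M$ and $\ell$ be given by Lemma \ref{l:menas}. Then $j(f)(\kappa)=f(\kappa)$. The iteration $\P^*=j(\P_\kappa)$ has the same initial segments as $\P$ below $\theta$, and each $\gamma_\xi$ with $\xi<\kappa^+$ is a singular closure point of $j(F)$ in $M$.

\subsection{Lifting $j$ through $G_\kappa$}

The condition $q$ plays the role of $p_\infty$ in \cite[Sublemma 3.12]{FH08} and \cite[Lemma 15]{Cod13}. Since $\theta$ was chosen after $p$, no homogeneity argument will be needed.

By $\GCH$ there are $\kappa^+$ functions from $[\kappa]^{<\omega}$ to the dense open subsets of $\P_\kappa$. List them as $\langle h_\xi\mid\xi<\kappa^+\rangle$, each appearing cofinally often, and put
$$\mathcal O_\xi=\{j(h_\xi)(a)\mid a\in[\gamma_\xi]^{<\omega}\}.$$
Each $\mathcal O_\xi$ belongs to $M$ and has size at most $\gamma_\xi$ there. Every dense open subset of $\P^*$ in $M$ belongs to some $\mathcal O_\xi$.

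Fix in $M$ names for Even's strategies in the iterands of $\P^*$. I build a $\leq_{\rm t}$-descending sequence $\langle q_\xi\mid\xi<\kappa^+\rangle$ in $\P^*$, with $q_0=p$ and $q_\zeta\res\gamma_\xi=q_\xi\res\gamma_\xi$ for $\xi<\zeta$. Given $q_\xi$, apply Lemma \ref{l:iteration}(2) in $M$ to get $q'_\xi\leq_{\rm t}q_\xi$ that agrees with $q_\xi$ below $\gamma_\xi$ and reduces each member of $\mathcal O_\xi$ to $\gamma_\xi$. Let $q_{\xi+1}$ agree with $q'_\xi$ below $\gamma_{\xi+1}$. At each stage $\eta\geq\gamma_{\xi+1}$, let $q_{\xi+1}(\eta)$ name Even's reply to the play $q_0(\eta),q'_0(\eta),\dots,q'_\xi(\eta)$.

At a limit $\zeta<\kappa^+$, the construction so far lies in $M$ because $M^\kappa\subseteq M$. Let $q_\zeta\res\gamma_\zeta=\bigcup_{\xi<\zeta}q_\xi\res\gamma_\xi$, and use Even's moves at the stages $\eta\geq\gamma_\zeta$. The support is Easton, since above $\gamma_0$ it is a union of at most $\kappa$ Easton supports.

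Now let $q=\bigcup_{\xi<\kappa^+}q_\xi\res\gamma_\xi$. As $\theta$ is singular, $q\in\P_\theta$, and $q\leq p$. Let $G_\delta$ be $V$-generic for $\P_\delta$ with $q\in G_\delta$. Let $H$ be the upward closure in $\P^*$ of the conditions
$$r\concat q_\xi\res[\gamma_\xi,j(\kappa)),\qquad \xi<\kappa^+,\quad r\in G_{\gamma_\xi},\quad r\leq q\res\gamma_\xi.$$
These conditions form a directed set. Indeed, given two of them, arising from $(\xi,r)$ and $(\zeta,r')$ with $\xi\leq\zeta$, any $r''\in G_{\gamma_\zeta}$ below $r$ and $r'$ yields a common extension.

If $O\in\mathcal O_\xi$, then $q_{\xi+1}$ reduces $O$ to $\gamma_\xi$. So some $r\in G_{\gamma_\xi}$ has $r\concat q_{\xi+1}\res[\gamma_\xi,j(\kappa))\in O$, and this condition lies in $H$. Thus $H$ is $M$-generic. It belongs to $V[G_\delta]$, and its restriction to $\gamma_0$ is $G_{\gamma_0}$. Since $j$ fixes the conditions of $\P_\kappa$, it lifts to
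$$j:V[G_\kappa]\to M[H].$$
Evaluating $\dot v$ shows that
\begin{equation}\label{e:strong}
(V_{f(\kappa)})^{V[G_\delta]}\subseteq M[H].
\end{equation}

\subsection{Lifting $j$ through the stage $\kappa$ forcing}

Put $W=V[G_\kappa]$ and $N=M[H]$. The lifted embedding is generated by $\theta=j(\ell)(\kappa)$. Clause (2) of Definition \ref{d:lift} holds by \eqref{e:strong} and because $N\subseteq V[G_\delta]$. So the lifting property gives a further lift of $j$ to $V[G_{\kappa+1}]$, definable in $V[G_\delta]$. For the iteration of Theorem \ref{t:main}, the lifting property is supplied by the following lemma.

\begin{lemma}\label{l:blocklift}
The forcing $\Q$ on a special interval $[\kappa,\tau)$ has the lifting property at $\kappa$.
\end{lemma}

\begin{proof}
Let $K$, $j:W\to N$ and $\ell$ be as in Definition \ref{d:lift}, and let $g$ be the union of the bases in $K$. For $y\in[F(\kappa)]^{\leq\kappa}\cap W$, define $e_y$ on $j"y\times E$ by $e_y(j(i),\xi)=g(i,\xi)$. If $\langle i_\beta\mid\beta<\kappa\rangle\in W$ lists $y$, then $N$ contains both $\langle j(i_\beta)\mid\beta<\kappa\rangle$ and the map $(\beta,\xi)\mapsto g(i_\beta,\xi)$. So $e_y\in N$.

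For $q\in K$, the base of $j(q)$ agrees with $e_y$ on their common domain. Adding $e_y$ to it changes each column by a bounded subset of $j(\kappa)$, and so gives a condition $j(q)+e_y\leq j(q)$. These conditions form a directed set. Let $K^*$ be the filter they generate. Then $j"K\subseteq K^*$.

Let $O\in N$ be dense open in $j(\Q)$. Write $O=j(h)(a)$, where $a\in[j(\ell)(\kappa)]^{<\omega}$ and all values of $h$ are dense open in $\Q$. The sets
$$O_\alpha=\bigcap\{h(b)\mid b\in[\ell(\alpha)]^{<\omega}\}\qquad(\alpha<\kappa)$$
are dense open by ${<}\kappa$-closure, and $j(\vec O)_\kappa\subseteq O$. By genericity there are $q\in K$ and $\vec y$ as in Lemma \ref{l:fusion} for $\vec O$. Put $y=\bigcup_\alpha y_\alpha$. By continuity $j(\vec y)_\kappa=j"y$. Also $j(E)\cap(\kappa+1)=E$, because $\cf^N(\kappa)>\omega$. Hence $e_y$ is a $\kappa$-pattern for $j(\vec y)$ in $N$. By elementarity,
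$$j(q)+e_y=j(q)[e_y]\in j(\vec O)_\kappa\subseteq O.$$
So $K^*$ is $N$-generic.
\end{proof}

\subsection{Lifting $j$ through the remaining stages}

By Lemma \ref{l:iteration}(2), the part of $\P_\delta$ after stage $\kappa$ is ${\leq}\kappa$-distributive in $V[G_{\kappa+1}]$. The embedding is still generated by $\theta$, so the image of the remaining generic filter generates a generic filter over the target. We obtain $j:V[G_\delta]\to M[j(G_\delta)]$, definable in $V[G_\delta]$.

\subsection{Verifying strongness for $f$}

The cardinal $\kappa$ is closed under $f$, and $j(f)(\kappa)=f(\kappa)$. By \eqref{e:strong}, $(V_{j(f)(\kappa)})^{V[G_\delta]}\subseteq M[j(G_\delta)]$. So $q$ forces that $f$ has a witness. This proves Proposition \ref{p:woodin}, and with it Theorem \ref{t:main}.\qed

\section{Proof of Theorem \ref{t:sharp}}\label{s:sharp}

\subsection{A principle that rules out dominating functions}

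Let $\kappa$ be inaccessible, and let $E=\{\xi<\kappa\mid\cf(\xi)=\omega\}$. The abbreviation ``a.e.''\ means outside a nonstationary subset of $\kappa$. Fix canonical functions $\varphi_\alpha:\kappa\to\kappa$ for $\alpha<\kappa^+$: thus $\varphi_0=0$, and otherwise $\varphi_\alpha(\xi)$ is the order type of $\pi_\alpha"\xi$, where $\pi_\alpha$ maps $\kappa$ onto $\alpha$. They have the following standard properties.
\begin{itemize}
\item[(C1)] $\varphi_{\alpha+1}=\varphi_\alpha+1$ a.e., and $\alpha<\beta$ implies $\varphi_\alpha<\varphi_\beta$ a.e.
\item[(C2)] Let $\langle\alpha_i\mid i<\zeta\rangle$ increase to $\alpha$, where $\zeta\leq\kappa$ is a limit ordinal. Then $\varphi_\alpha(\xi)=\sup\{\varphi_{\alpha_i}(\xi)\mid i<\min(\zeta,\xi)\}$ for a.e.\ $\xi$.
\end{itemize}

Call a function $w$ \emph{thin} if its domain is an ordinal and, for each $\rho\leq\dom w$ of uncountable cofinality, $w$ is injective on some club subset of $\rho$. Thinness is upward absolute. Consider the following principle.
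\begin{itemize}
\item[$(\Phi_\kappa)$] There are $o:\kappa^+\to\kappa$ and thin functions $\langle w_\xi\mid\xi\in E\rangle$ such that, for each $\alpha<\kappa^+$, we have $w_\xi(\varphi_\alpha(\xi))=o(\alpha)$ for a.e.\ $\xi\in E$.
\end{itemize}

\begin{lemma}\label{l:obstruction}
Suppose $\Phi_\kappa$ holds in $V^*$, and let $W\supseteq V^*$ be a model of $\ZFC$ with the same ordinals and cofinalities. Then no countably complete ultrafilter on $\kappa$ in $W$ contains $E$ and all clubs of $\kappa$ from $V^*$. Consequently, if $\kappa$ is measurable in $W$, then ${}^\kappa\kappa\cap V^*$ is unbounded in $W$.
\end{lemma}

\begin{proof}
Work in $W$. Suppose $U$ is such an ultrafilter, with ultrapower embedding $j_U$ into a transitive class. Put $\psi(\alpha)=[\varphi_\alpha]_U$ and $w=[\xi\mapsto w_\xi]_U$. Then $w$ is thin in the ultrapower and hence in $W$, and $w(\psi(\alpha))=j_U(o(\alpha))$ for all $\alpha<\kappa^+$.

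By (C1), $\psi$ is strictly increasing. By (C2) and countable completeness, it is continuous at ordinals of cofinality $\omega$; here we use that such ordinals have cofinality $\omega$ in $V^*$. The ordinal $\rho=\sup\psi"\kappa^+\leq\dom w$ has cofinality $\kappa^+$. So $w$ is injective on a club $C\subseteq\rho$. Interleaving $C$ with the range of $\psi$ produces unboundedly many $\alpha<\kappa^+$ of cofinality $\omega$ with $\psi(\alpha)\in C$. The function $o$ is injective on these $\kappa^+$ many ordinals, which is impossible.

Now suppose $\kappa$ is measurable and $d$ dominates ${}^\kappa\kappa\cap V^*$. The club $C_d$ of limit ordinals closed under $d$ is contained, up to a bounded set, in every club from $V^*$. The set $C_d\cap E$ has size $\kappa$, so it belongs to a nonprincipal $\kappa$-complete ultrafilter on $\kappa$. This contradicts the first part.
\end{proof}

\subsection{Forcing the principle}

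Work in a model $W$ in which $\kappa$ is inaccessible and $(A_\kappa)$ holds. A condition in $\T$ is a triple $p=(o^p,C^p,u^p)$ such that
\begin{enumerate}
\item $o^p:\beta\to\kappa$ for some $\beta<\kappa^+$, and $C^p\subseteq\kappa\setminus\{0\}$ is club in $\kappa$;
\item $u^p=\langle u^p_\xi\mid\xi\in E\rangle$, where each $u^p_\xi\in{}^{<\kappa}\kappa$ is thin;
\item $\dom u^p_\xi=\varphi_\beta(\xi)$ for a.e.\ $\xi\in E$, and for each $\alpha<\beta$ we have $u^p_\xi(\varphi_\alpha(\xi))=o^p(\alpha)$ for a.e.\ $\xi\in E$.
\end{enumerate}
Let $q\leq p$ if $o^q\supseteq o^p$, $C^q\subseteq C^p$, and $u^q_\xi\supseteq u^p_\xi$ for all $\xi\in E$, with equality when $\xi\notin C^p$. The poset $\T$ has hereditary size $\kappa^+$.

To \emph{mark $p$ with $i$ above $\alpha$} is to append the value $i$ to $o^p$ and to each $u^p_\xi$ with $\xi\in C^p\cap E$ and $\xi>\alpha$. By (C1) this gives an extension of $p$. The \emph{limit} of a descending sequence is formed by taking the union of the functions $o$, the intersection of the clubs, and for each $\xi$ the union of the functions $u_\xi$. The next argument resembles the usual proof that forcing a square sequence is strategically closed.

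\begin{lemma}\label{l:runs}
Let $\zeta\leq\kappa$ be a limit ordinal, and let $\langle\alpha_i\mid i<\zeta\rangle$ be a nondecreasing sequence in $\kappa$, unbounded in $\kappa$ if $\zeta=\kappa$. Let $\langle p_i\mid i<\zeta\rangle$ be a descending sequence in $\T$ that takes limits at limit steps. Suppose each $p_{i+1}$ is obtained by marking $p_i$ with $i$ above $\alpha_i$ and then extending further, without changing $C\cap(\alpha_i+1)$ or any $u_\xi$ with $\xi\leq\alpha_i$. Then the limit of the sequence is a condition below every $p_i$. In particular, $\T$ is $\kappa$-strategically closed.
\end{lemma}

\begin{proof}
Let $(o,C,u)$ be the limit, and fix $\xi\in E$. If $\xi\notin C^{p_i}$ or $\xi\leq\alpha_i$ for some $i$, then $u^{p_i}_\xi$ is eventually constant, so $u_\xi$ is thin. Otherwise $\zeta<\kappa$, and the ordinals $d_i=\dom u^{p_i}_\xi$ form a club in $\dom u_\xi$ with $u_\xi(d_i)=i$. Every proper initial segment of $u_\xi$ is thin, so again $u_\xi$ is thin.

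If $\zeta<\kappa$, then $C$ is club and clause (3) follows from (C2). If $\zeta=\kappa$, then a.e.\ $\xi$ satisfies $\xi\in\bigcap_{i<\xi}C^{p_i}$ and $\alpha_\xi\geq\xi$. Such a $\xi$ lies in $C$, and if $\xi\in E$ then $u_\xi=\bigcup_{i<\xi}u^{p_i}_\xi$. So the closed set $C$ is unbounded, and clause (3) follows from (C2) and a diagonal intersection.

For the last assertion take all $\alpha_i=0$. Even's strategy is to mark the preceding move, or the limit of the preceding moves.
\end{proof}

For $\alpha\in\kappa\setminus E$, an \emph{$\alpha$-pattern} now means a sequence $e=\langle e_\xi\mid\xi\in E\cap\alpha\rangle$ of thin members of ${}^{<\alpha}\alpha$. Put
$$q[e]=\bigl(o^q,\ C^q\setminus(\alpha+1),\ e\cup u^q\res(E\setminus\alpha)\bigr).$$
This is a condition, and $q'\leq q$ implies $q'[e]\leq q[e]$.

\begin{lemma}\label{l:fusion2}
Let $p\in\T$, and let $O_\alpha\subseteq\T$ be dense open for $\alpha\in\kappa\setminus E$. There is $q\leq p$ such that $q[e]\in O_\alpha$ for every $\alpha\in\kappa\setminus E$ and every $\alpha$-pattern $e$.
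\end{lemma}

\begin{proof}
List all pairs consisting of an ordinal $\alpha\in\kappa\setminus E$ and an $\alpha$-pattern as $\langle(\alpha_i,e_i)\mid i<\kappa\rangle$, with $\alpha_i$ nondecreasing. Build a sequence as in Lemma \ref{l:runs}, starting from $p$. At step $i$, mark $p_i$ with $i$ above $\alpha_i$ to get $p'$, and choose $r\leq p'[e_i]$ in $O_{\alpha_i}$. Put
$$p_{i+1}=\bigl(o^r,\ (C^{p'}\cap(\alpha_i+1))\cup C^r,\ u^{p'}\res\alpha_i\cup u^r\res(E\setminus\alpha_i)\bigr).$$
Then $p_{i+1}\leq p'$ and $p_{i+1}[e_i]=r$. The limit of the sequence is as required.
\end{proof}

\begin{lemma}\label{l:T}
The poset $\T$ preserves cofinalities, has $\gamma$-covering and forces $2^\gamma=\gamma^+$ for all regular $\gamma\geq\kappa$, and forces $\Phi_\kappa$. It has the lifting property at $\kappa$.
\end{lemma}

\begin{proof}
Let $K$ be generic. Put $o=\bigcup_{p\in K}o^p$ and $w_\xi=\bigcup_{p\in K}u^p_\xi$. Densely many conditions $p$ have $\min C^p$ above any given ordinal below $\kappa$. So each $w_\xi$ is a thin function in $W$, and each proper initial segment of $\vec w=\langle w_\xi\mid\xi\in E\rangle$ lies in $W$. For unboundedly many $\alpha\in\kappa\setminus E$, the sequence $\vec w\res\alpha$ is an $\alpha$-pattern. For such $\alpha$ and any $q\in K$ we have $q[\vec w\res\alpha]\in K$, since this condition is extended by any $r\leq q$ in $K$ with $\min C^r>\alpha$.

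By Lemma \ref{l:fusion2}, each $\kappa$-sequence of ordinals in $W[K]$ is therefore computed from $\vec w$ and a map in $W$ assigning a sequence of length less than $\kappa$ to each pattern. This gives $\kappa$-covering and $2^\kappa=\kappa^+$. The claims for $\gamma>\kappa$ follow from $|\T|=\kappa^+$, and cofinalities are preserved by covering and strategic closure.

For each $\beta<\kappa^+$, the set of $p$ with $\dom o^p\geq\beta$ is dense, by induction on $\beta$. At a successor, mark a condition. At a limit, apply Lemma \ref{l:fusion2} to a list of the dense sets for smaller ordinals, noting that $o^{q[e]}=o^q$. So $\dom o=\kappa^+$, and by clause (3) the pair $o,\vec w$ witnesses $\Phi_\kappa$.

Finally let $j:W\to N$ and $\ell$ be as in Definition \ref{d:lift}. We have $\vec w\in N$ and $\kappa\notin j(E)$, and each $w_\xi=j(w_\xi)$ is thin in $N$. So $\vec w$ is a $\kappa$-pattern for $j(\T)$. The conditions $j(q)[\vec w]$, for $q\in K$, form a directed set. Moreover $j(q)[\vec w]\leq j(q)$, because $w_\xi\supseteq u^q_\xi$, with equality for $\xi\notin C^q$. Given a dense open set $O=j(h)(a)$ in $N$, define the sets $O_\alpha$ as in the proof of Lemma \ref{l:blocklift}. They are dense because $\T$ is ${<}\kappa$-distributive. Take $q\in K$ as in Lemma \ref{l:fusion2}. By elementarity $j(q)[\vec w]\in j(\vec O)_\kappa\subseteq O$. So these conditions generate an $N$-generic filter containing $j"K$.
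\end{proof}

\subsection{The iteration}

Assume $\GCH$ and let $F(\gamma)=\gamma^+$, so that the closure points are the limit cardinals. Let $\P$ be the Easton support iteration that forces with $\T$ at each inaccessible cardinal and is trivial elsewhere. By Lemmas \ref{l:runs} and \ref{l:T} it is an $F$-iteration. Let $V^*$ be a generic extension by $\P$. By Lemma \ref{l:iteration}, $V^*$ satisfies $\GCH$ and has the same cofinalities as $V$. By Proposition \ref{p:woodin} with $S=\delta$, every Woodin cardinal $\delta$ of $V$ is Woodin in $V^*$. For each inaccessible $\kappa$, the witnesses to $\Phi_\kappa$ added at stage $\kappa$ remain witnesses in $V^*$.

Now let $W\supseteq V^*$ have the same ordinals and cofinalities, and let $\kappa$ be measurable in $W$. Then $\kappa$ is inaccessible in $V$, so $\Phi_\kappa$ holds in $V^*$. By Lemma \ref{l:obstruction}, ${}^\kappa\kappa\cap V^*$ is unbounded in $W$. This set has size $\kappa^+$, so $\fb(\kappa)=\kappa^+$ in $W$.\qed

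\section{Conclusion and some open questions}

For cofinality-preserving forcing, closure under $F$ together with $(*)_\delta$ is sufficient when it holds in a ground model of $\GCH$. Over the ground model $V^*$ it is also necessary, in the sense that it must hold in the extension.

Theorem \ref{t:sharp} is not a statement about consistency strength. Benhamou and Ben-Neria have shown that a measurable $\kappa$ with splitting number above $\kappa^+$ is equiconsistent with $o(\kappa)=\kappa^{++}+1$ (see the account in \cite{BS25}), and the splitting number at an uncountable regular cardinal is at most the bounding number \cite{RS17}. So one may hope to remove $(*)_\delta$ by changing cofinalities.

\begin{question}
Is it consistent, relative to a single Woodin cardinal, that there is a Woodin cardinal and $\fb(\lambda)>\lambda^+$ for every regular $\lambda$?
\end{question}

One may instead keep cofinalities and strengthen the hypothesis.

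\begin{question}
What is the weakest large cardinal property of $\delta$ which guarantees, under $\GCH$, that every admissible triple with $\delta$ closed under $F$ is realized in a cofinality-preserving extension in which $\delta$ is Woodin?
\end{question}

\end{document}
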